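\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\title{Even contact structures induced by Engel structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which even contact structures on closed oriented four-manifolds are induced by an Engel structure, and which are induced by two Engel structures defining opposite orientations. Both answers are given in terms of the dynamics of the characteristic foliation, on which we make no assumption. The second contains the Kotschick--Vogel correspondence between bi-Engel structures and weakly hyperbolic flows as a special case. We also construct bi-Engel structures on $N\times S^1$ for every closed orientable three-manifold $N$.
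\end{abstract}

\maketitle

\section{Introduction}

An Engel structure on a four-manifold is a plane field $\DD$ whose derived distribution $\EE=[\DD,\DD]$ is an even contact structure. It contains the characteristic foliation $\WW$ of $\EE$, and it orients $\EE$. The existence problem is settled for each kind of structure separately, by D.~McDuff~\cite{McD} for even contact structures, and by T.~Vogel~\cite{V} and R.~Casals, J.~L.~P\'erez, A.~del Pino and F.~Presas~\cite{CP3} for Engel structures. Whether a \emph{given} even contact structure comes from an Engel structure is a different question, whose answer depends on the dynamics of $\WW$.

D.~Kotschick and T.~Vogel~\cite{KV} call two Engel structures $\DD_\pm$ inducing $\EE$ a bi-Engel structure if they define opposite orientations and satisfy $\DD_+\cap\DD_-=\WW$ at every point. They proved that an orientable $\EE$ on a closed oriented four-manifold is induced by such a pair if and only if $\WW$ is weakly hyperbolic, which means that its holonomy has a dominated splitting $\EE/\WW=\EE_+\oplus\EE_-$. Later Y.~Mitsumatsu~\cite{M3} found subordinate Engel structures for suitably oriented even contact structures of parabolic type. N.~Pia~\cite{Pia} took up the general question, and answered it when $\WW$ is Morse--Smale.

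Our first result removes the condition on $\DD_+\cap\DD_-$ from the theorem of Kotschick and Vogel. For a closed, possibly empty, hypersurface $\Sigma$ transverse to $\WW$, let $\Lambda_\Sigma$ be the union of the leaves of $\WW$ which miss $\Sigma$.

\begin{theorem}\label{t:pairs}
Let $\EE$ be an orientable even contact structure on a closed oriented four-manifold $M$. Then $\EE$ is induced by two Engel structures $\DD_\pm$ defining opposite orientations if and only if there is a closed hypersurface $\Sigma$ transverse to $\WW$ with the following property:
\begin{itemize}
\item[$(*)$] $\WW$ is weakly hyperbolic over $\Lambda_\Sigma$, and $\EE_+$ extends to a line field in $\EE/\WW$ over $M$.
\end{itemize}
More precisely, for every such pair the set where $\DD_+=\DD_-$ is a transverse hypersurface satisfying $(*)$. For every $\Sigma$ satisfying $(*)$ there is such a pair with $\DD_+\cap\DD_-=\WW$ along $\Lambda_\Sigma$.
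\end{theorem}

The case $\Sigma=\emptyset$ is the main theorem of~\cite{KV}. The other extreme, $\Lambda_\Sigma=\emptyset$, includes the prolongations which show in~\cite{KV} that the two planes can coincide.

Our second result dispenses with the second Engel structure as well, and answers the general question. Let $P\to M$ be the circle bundle of lines in $\EE/\WW$. A vector field spanning $\WW$ induces a flow $\Phi_t$ on $P$. Plane fields between $\WW$ and $\EE$ are sections of $P$, and by a homotopy we always mean a homotopy of sections. We orient $\EE$, and call an Engel structure positive if it induces $\EE$ with this orientation. A closed $\eps$-chain is a loop in $P$ made of orbit segments of duration one and jumps shorter than $\eps$. Its winding number with respect to a section $\LL$ is its intersection number with $\LL$; signs are fixed in Section~\ref{s:sections}.

\begin{theorem}\label{t:single}
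Let $\EE$ be an oriented even contact structure on a closed oriented four-manifold. For a section $\LL$ of $P$ the following are equivalent:
\begin{enumerate}
\item $\LL$ is homotopic to a positive Engel structure.
\item For some $\eps>0$, every closed $\eps$-chain has non-negative winding number with respect to $\LL$.
\item $\LL$ is homotopic to a plane field which is a positive Engel structure near the chain recurrent set $\RR$ of $\WW$.
\end{enumerate}
In particular, $\EE$ is induced by an Engel structure if and only if, for one of the orientations of $\EE$, some section of $P$ satisfies {\rm (2)}.
\end{theorem}

\begin{corollary}\label{c:homotopic}
Such an $\EE$ is induced by two homotopic Engel structures defining opposite orientations if and only if $\WW$ is weakly hyperbolic over $\RR$ and $\EE_+$ extends to a line field over $M$. If $\RR=M$, for example if the holonomy of $\WW$ preserves a volume, then every such pair is a bi-Engel structure.
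\end{corollary}

Criteria in terms of chains go back to C.~Conley~\cite{Co}; see also~\cite{Fr,FKLZ}. The closest result is due to T.~Marty~\cite{Ma}, who showed that a non-zero integral cohomology class is dual to a closed hypersurface transverse to a flow exactly when it is non-negative on closed $\eps$-chains for some $\eps$. Applied to $\Phi_t$, this turns (2) into a transverse hypersurface homologous to $\LL$. An Engel structure, however, is a transverse hypersurface meeting every fibre exactly once, and this is what Theorem~\ref{t:single} provides. Our proof does not use~\cite{Ma}.

Every closed orientable three-manifold carries a bi-contact structure, by work of Mitsumatsu~\cite{M2} and of M.~Asaoka, E.~Dufraine and T.~Noda~\cite{ADN}. The bi-Engel structures in~\cite{KV,M3}, on the other hand, come from homogeneous geometry or from Anosov flows. Our last result shows that they are much more common.

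\begin{theorem}\label{t:products}
For every closed orientable three-manifold $N$, the product $N\times S^1$ carries a bi-Engel structure.
\end{theorem}

This covers $S^3\times S^1$, $S^2\times T^2$ and $T^4$. We do not know whether every closed parallelisable four-manifold carries a bi-Engel structure.

Section~\ref{s:sections} translates the Engel condition into a differential inequality and solves it by averaging. Section~\ref{s:dynamics} deals with cone fields and chains. Theorems~\ref{t:pairs} and~\ref{t:single} are proved in Section~\ref{s:main}. In Section~\ref{s:final} we extend Pia's criterion to flows with hyperbolic chain recurrent set, and we prove Theorem~\ref{t:products}.

Sections~\ref{s:sections} to~\ref{s:main} use only a non-singular flow on a closed manifold and a linear lift of it to an oriented rank two bundle. In particular they apply to the normal bundle of a flow on an oriented three-manifold. There Theorem~\ref{t:single} characterises the non-singular vector fields which are tangent to a contact structure, and Theorem~\ref{t:pairs} extends the correspondence between bi-contact structures and projectively Anosov flows~\cite{ET,M1}. Non-transverse pairs of contact structures are studied, from a different point of view, in~\cite{CF,Mas}.

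\section{Engel structures as transverse sections}\label{s:sections}

\subsection{The projectivised flow}

Let $M$ and $\EE$ be as in Theorem~\ref{t:single}. We recall from~\cite[Section~2]{KV} that $\WW$ is orientable, that flows tangent to $\WW$ preserve $\EE$, and that every Engel structure inducing $\EE$ contains $\WW$. Fix a vector field $W$ spanning $\WW$, with flow $\varphi_t$. Then $D\varphi_t$ acts on $V=\EE/\WW$, and $\Phi_t$ is the induced flow on $P=\mathbb{P}(V)$.

A plane field $\DD\subset\EE$, spanned locally by $W$ and $L$, satisfies $[\DD,\DD]=\EE$ if and only if $[W,L]$ is nowhere in $\DD$. This says that the section $\DD$ of $P$ is transverse to $\Phi_t$. The orientation $(W,L,[W,L])$ of $\EE$ is determined by the direction in which the orbits cross the section. We orient the fibres of $P$ so that positive Engel structures are crossed upwards.

Let $\LL$ be a smooth section. Measuring angles from $\LL$ in units of $\pi$ identifies $P$ with $M\times\R/\Z$. The generator of $\Phi_t$ has the form $\widehat W=W+F\partial_\theta$, where $\theta$ is the fibre coordinate. Sections are maps $u\colon M\to\R/\Z$, and those homotopic to $\LL$ are the ones which lift to $\R$. We call
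$$
s(u)=F(\,\cdot\,,u)-Wu
$$
the speed of $u$. Positive and negative Engel structures are the solutions of $s(u)>0$ and of $s(u)<0$ respectively.

The flow $\Phi_t$ lifts to $M\times\R$. The lift preserves the order of the fibres and commutes with integer translations. If $v$ is a real-valued function on an invariant set, we write $\Phi_tv$ for the function whose graph is the image of the graph of $v$. If $s(v)>0$ on that set, then $\Phi_tv>v$ for all $t>0$.

\subsection{Averaging}

The last statement has the following converse.

\begin{lemma}\label{l:average}
Let $\Lambda\subset M$ be compact and invariant, and let $v\colon\Lambda\to\R$ be continuous with $\Phi_Tv>v$ for some $T>0$. Then there is a smooth function $u\colon M\to\R$ with $s(u)>0$ on $\Lambda$. If $e_-<v<e_+$ for continuous functions $e_\pm$ on $\Lambda$ with invariant graphs, then we can arrange that $e_-<u<e_+$ on $\Lambda$.
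\end{lemma}

\begin{proof}
The assumed inequalities are open conditions, so we may take $v$ to be smooth and defined on $M$. Choose $\delta>0$ such that, on $\Lambda$, the function $v+\delta$ is smaller than $\Phi_Tv$, and smaller than $e_+$ if that is given. Let $\chi$ be a smooth function which is $0$ on $(-\infty,0]$, is $1$ on $[\delta,\infty)$, and has positive derivative in between. Set $h(p,\theta)=\chi(\theta-v(p))$. For points $x$ over $\Lambda$ we have
\begin{equation}\label{e:jump}
h(x)>0\ \Longrightarrow\ h(\Phi_Tx)=1 .
\end{equation}

Let $k(t)$ be the multiple of $e^{-t^2}$ with integral $1/T$. Then $\rho(t)=\int_{t-T}^tk$ has integral one. Define
$$
f=\int_\R\rho(t)\,h\circ\Phi_t\,dt .
$$
The derivatives of $\Phi_t$ grow at most exponentially in $t$, so $f$ is smooth. It is non-decreasing in $\theta$, with limits $0$ and $1$. Integration by parts gives
$$
\widehat Wf=\int_\R k(t)\,\big(h\circ\Phi_{t+T}-h\circ\Phi_t\big)\,dt .
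$$

Suppose that $f(x)=1/2$. Then $h$ takes a value in $(0,1)$ on the orbit of $x$, for otherwise it would be constantly $0$ or $1$ there. Hence $\partial_\theta f(x)>0$. If $x$ lies over $\Lambda$, then~\eqref{e:jump} also gives $\widehat Wf(x)>0$. Thus $\{f=1/2\}$ is the graph of a smooth function $u$. On this graph $\widehat Wf=s(u)\,\partial_\theta f$, so $s(u)>0$ on $\Lambda$. Finally, $f=0$ on the graph of $e_-$ and $f=1$ on the graph of $e_+$.
\end{proof}

Reversing the orientation of the fibres gives the analogous statement for $\Phi_Tv<v$ and $s(u)<0$.

\section{Weak hyperbolicity and chains}\label{s:dynamics}

\subsection{Cone fields}

We need the weak hyperbolicity of~\cite{KV} over invariant subsets.

\begin{definition}
We say that $\WW$ is weakly hyperbolic over a compact invariant set $\Lambda$ if $V|_\Lambda$ is a sum of continuous invariant line fields $\EE_+$ and $\EE_-$, and there are $K,c>0$ such that
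$$
\|D\varphi_t|_{\EE_+(p)}\|\geq Ke^{ct}\,\|D\varphi_t|_{\EE_-(p)}\|\qquad\text{for all }p\in\Lambda\text{ and }t\geq0 .
$$
\end{definition}

\begin{definition}
A cone field over $S\subset M$ is a pair of smooth sections $u_\pm$ of $P$, defined near $S$, with $u_+\neq u_-$ and $s(u_+)>0>s(u_-)$ at all points of $S$. Its cone $C(p)$ at $p\in S$ is the closed arc running upwards from $u_+(p)$ to $u_-(p)$.
\end{definition}

A cone field over $M$ is the same thing as a bi-Engel structure. The first part of the next lemma is the classical cone criterion. Compare~\cite{KV} for $\Lambda=M$, and~\cite[Section~2]{Ho} for invariant sets in dimension three.

\begin{lemma}\label{l:cones}
Let $\Lambda$ be compact and invariant.
\begin{enumerate}
\item If there is a cone field over $\Lambda$, then $\WW$ is weakly hyperbolic over $\Lambda$. The line field $\EE_+$ lies in the interior of the cones, and $\EE_-$ lies outside them.
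\item If $\WW$ is weakly hyperbolic over $\Lambda$ and $\EE_+$ is homotopic to $\LL|_\Lambda$, then there is a cone field over $\Lambda$ whose sections $u_\pm$ are defined on $M$ and homotopic to $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t>0$ the projective map $\Phi_t$ sends $C(p)$ into the interior of $C(\varphi_tp)$. Give these interiors their Hilbert metrics. By compactness the images under $\Phi_1$ have uniformly bounded diameter, so $\Phi_1$ contracts the Hilbert metrics by a uniform factor smaller than one. Hence
$$
\EE_+(p)=\bigcap_{t>0}\Phi_t\,C(\varphi_{-t}p)
$$
is a single point, and defines a continuous invariant line field. The complementary arcs and the reversed flow define $\EE_-$ in the same way. The derivative of $\Phi_t$ along the fibre at $\EE_+(p)$ decays exponentially, uniformly in $p$. Up to a bounded factor it equals $\|D\varphi_t|_{\EE_-(p)}\|/\|D\varphi_t|_{\EE_+(p)}\|$.

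(2) Lift $\EE_\pm$ to continuous functions $e_\pm\colon\Lambda\to\R$ with $e_-<e_+<e_-+1$. Their graphs are invariant. By weak hyperbolicity, $\Phi_tv$ converges uniformly to $e_+$ as $t\to\infty$, for every continuous $v$ with $e_-<v<e_-+1$. Apply Lemma~\ref{l:average} to $(e_-+e_+)/2$, and its reversed form to $(e_++e_-+1)/2$. We obtain functions $u_\pm$ with $\pm s(u_\pm)>0$ and
$$
e_-<u_+<e_+<u_-<e_-+1
$$
on $\Lambda$.
\end{proof}

\subsection{Chains}

An $\eps$-chain in $P$, or in $M\times\R$, is a finite sequence $x_0,\dots,x_n$ with $d(\Phi_1x_i,x_{i+1})<\eps$. It is closed if $n\geq1$ and $x_n=x_0$. For small $\eps$ a chain in $P$ lifts to $M\times\R$. The winding number of a closed chain with respect to $\LL$ is the integer by which $\theta$ increases along the lift. It is the intersection number described in the introduction, and so depends only on the homotopy class of $\LL$.

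Chains in $M$ are defined using $\varphi_1$. The set $\RR$ consists of the points lying on closed $\eps$-chains for every $\eps>0$. It is compact and invariant, and agrees with the usual chain recurrent set of the flow~\cite{Hu}. By compactness, any given neighbourhood of $\RR$ contains all closed $\eps$-chains once $\eps$ is small enough.

\begin{lemma}\label{l:winding}
Let $v$ be a continuous section of $P$ defined near a compact invariant set $\Lambda$, and measure $\theta$ from $v$. Suppose that $\Phi_T0>0$ on $\Lambda$ for some integer $T\geq1$. Then, for small $\eps$, every closed $\eps$-chain lying over a sufficiently small neighbourhood of $\Lambda$ has non-negative winding number with respect to $v$.
\end{lemma}

\begin{proof}
There is a $\delta>0$ such that $\Phi_T(p,0)$ has height larger than $\delta$ for all $p$ near $\Lambda$. The same then holds for $\Phi_T(p,\theta)$ with $\theta\geq0$. For small $\eps$, the height after $T$ steps of a lifted $\eps$-chain differs by less than $\delta$ from the height along the true orbit. Run through the closed chain periodically, and lift it starting at a height $\theta\geq0$. The lift is back in $\{\theta\geq0\}$ after every $T$ steps. If the winding number were negative, its height would tend to $-\infty$.
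\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
Let $u_\pm\colon M\to\R/\Z$ be Engel structures with $\pm s(u_\pm)>0$. On the set $\Sigma=\{u_+=u_-\}$ we have
\begin{equation}\label{e:transverse}
W(u_--u_+)=s(u_+)-s(u_-)>0 .
\end{equation}
So $\Sigma$ is a closed hypersurface transverse to $\WW$. The set $\Lambda_\Sigma$ is compact and invariant, and $u_\pm$ is a cone field over it. By Lemma~\ref{l:cones}, $\WW$ is weakly hyperbolic over $\Lambda_\Sigma$, and $\EE_+=u_++e$ for a continuous function $e\colon\Lambda_\Sigma\to(0,1)$. Extending $e$ to $M$ extends $\EE_+$. This proves $(*)$.

Conversely, let $\Sigma$ satisfy $(*)$, and let $\LL$ be a smooth section homotopic to an extension of $\EE_+$. Lemma~\ref{l:cones} gives sections $u_\pm$ on $M$ which form a cone field over an open neighbourhood $U$ of $\Lambda_\Sigma$. We twist them in opposite directions along translates of $\Sigma$.

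Choose $\eta>0$ so small that $\eta\max|\partial_\theta F|\leq1/2$ and that the flow embeds $\Sigma\times[-\eta,\eta]$ as a collar. Let $\beta$ be a smooth step function rising from $0$ to $1$ on $[-1,1]$, whose derivative is even, positive on $(-1,1)$, and non-decreasing on $[-1,0]$. Then $\min(\beta,1-\beta)\leq\beta'$. Define $g_0\colon M\to\R/\Z$ to be $\beta(t/\eta)$ at the points $\varphi_t(q)$ of the collar, where $q\in\Sigma$, and to be $0$ elsewhere. Writing $|\cdot|$ for the distance to $0$ in $\R/\Z$, we have $|g_0|\leq\eta\,Wg_0$.

Every orbit starting in the compact set $M\setminus U$ meets $\Sigma$. So finitely many translates of the open collar under the flow cover $M\setminus U$. Let $g$ be the sum of the corresponding translates of $g_0$. Then
$$
|g|\leq\eta\,Wg\ \text{ on }M,\qquad Wg>0\ \text{ on }M\setminus U,\qquad g=0\ \text{ on }\Lambda_\Sigma .
$$
For a positive integer $n$ we obtain
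$$
s(u_+-ng)\ \geq\ s(u_+)-n\,|g|\max|\partial_\theta F|+n\,Wg\ \geq\ s(u_+)+\tfrac n2\,Wg .
$$
The right-hand side is positive on $U$, and for large $n$ it is positive on $M\setminus U$ as well. In the same way $s(u_-+ng)<0$ for large $n$. Thus $\DD_\pm=u_\pm\mp ng$ are Engel structures defining opposite orientations. Along $\Lambda_\Sigma$ they agree with $u_\pm$, and so are distinct there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Clearly (1) implies (3). Lemma~\ref{l:winding} with $\Lambda=\RR$ shows that (3) implies (2), since closed $\eps$-chains lie close to $\RR$.

Assume (2), with $\eps<1/4$, and put $r=\eps/2$. On $M\times\R$ and on $P$ we use the maximum of the distances in the two factors.

We first show that the $r$-chains in $M\times\R$ descend by a uniformly bounded amount. Cover $P$ by $m$ sets of diameter less than $r$, and let $B$ bound the change of $\theta$ in one step of an $r$-chain. Suppose that a chain descends by at least $m(B+1)$. Starting with its first point, we repeatedly select the next point which is lower by at least one than the point last selected. Each selection descends by at most $B+1$, so we obtain at least $m+1$ points. Two of them, $x_i$ and $x_j$ with $i<j$, project into the same set of the cover. Then $x_j$ is within distance $r$ of the translate of $x_i$ by an integer, and this integer is negative. Replacing $x_j$ by that translate and projecting to $P$ gives a closed $\eps$-chain with negative winding number. This contradicts (2).

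Let $S\subset M\times\R$ be the set of endpoints of $r$-chains, including those with no steps, which start in $\{\theta\geq0\}$. By what we just proved,
$$
\gamma(p)=\inf\{\theta:(p,\theta)\in S\}
$$
is a bounded function on $M$. Since $\Phi_1$ maps fibres onto fibres and preserves their order, induction on the number of steps shows that $S$ contains every point lying above one of its points. So $S\supset\{\theta>\gamma\}$. By definition $S$ also contains the open $r$-neighbourhood of $\Phi_1S$. Therefore
$$
\gamma(q)\leq(\Phi_1\gamma)(p)-r\qquad\text{whenever }d(p,q)<r .
$$

Take a partition of unity $\chi_i$ subordinate to a finite cover of $M$ by open sets $U_i$ of diameter less than $r$, and put $v=\sum_i\chi_i\sup_{U_i}\gamma$. This function is continuous, and $\gamma\leq v\leq\Phi_1\gamma-r$. Hence
$$
\Phi_1v\geq\Phi_1\gamma>v .
$$
Lemma~\ref{l:average} with $\Lambda=M$ now gives a positive Engel structure homotopic to $\LL$.
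\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:homotopic}]
If $u_+$ and $u_-$ are homotopic, then $u_--u_+$ lifts to a function $g\colon M\to\R$. By~\eqref{e:transverse}, $\varphi_1$ maps each set $\{g\geq n\}$, $n\in\Z$, into $\{g>n\}$. For small $\eps$, an $\eps$-chain starting on $\{g=n\}$ therefore cannot return there. So $\RR$ misses $\Sigma$, that is, $\RR\subset\Lambda_\Sigma$. Theorem~\ref{t:pairs} then gives the stated conditions. If $\RR=M$, then $\Sigma$ is empty and the pair is bi-Engel. This applies to volume-preserving holonomy by Poincar\'e recurrence.

Conversely, under the stated conditions Lemma~\ref{l:cones} gives homotopic sections $u_\pm$ with $\pm s(u_\pm)>0$ near $\RR$. Apply Theorem~\ref{t:single} to both orientations of $\EE$.
\end{proof}

\section{Examples and further discussion}\label{s:final}

\subsection{Closed orbits}

For a closed orbit of $W$, the return map of $\Phi_t$ on a fibre of $M\times\R$ is an increasing homeomorphism $G$ of $\R$. It depends on the reference section $\LL$. We call $\LL$ positive along the orbit if $G(\theta)>\theta$ for some $\theta$. This is the condition on the maximal rotation number which Pia~\cite[Theorem~B]{Pia} shows to be necessary and sufficient for Morse--Smale flows. Theorem~\ref{t:single} extends that result to all flows satisfying Axiom~A and the no-cycle condition, and also allows degenerate closed orbits. We refer to~\cite{FH} for the standard facts about hyperbolic flows used below.

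\begin{proposition}
Suppose that $\RR$ is a finite disjoint union of closed orbits and hyperbolic basic sets. Then $\LL$ is homotopic to a positive Engel structure if and only if it is positive along every closed orbit.
\end{proposition}

\begin{proof}
The condition is necessary because $s(u)>0$ implies $\Phi_tu>u$ for $t>0$. For the converse we check (2) in Theorem~\ref{t:single}. For small $\eps$, a closed $\eps$-chain stays near one of the pieces $\Lambda$ of $\RR$.

Let $\Lambda$ be a closed orbit of period $T$ through $p$, with $G(\theta_0)>\theta_0$. Choose a continuous, strictly decreasing function $c$ on $[0,T]$ from $\theta_0$ to $G^{-1}(\theta_0)$. The points $\Phi_t(p,c(t))$ form the graph of a continuous real-valued function $v$ on $\Lambda$, with $\Phi_tv>v$ for all $t>0$. Extend $v$ continuously and apply Lemma~\ref{l:winding}.

Any other piece $\Lambda$ is of saddle type. We claim that $\WW$ is weakly hyperbolic over it. Write $TM/\WW=E^s\oplus E^u$ over $\Lambda$. To prove the claim we may reverse time, and so assume that $E^s$ has rank one. The Lie bracket identifies $\det V$ with $TM/\EE$. So the Lyapunov exponents of an ergodic measure on $TM/\WW$ are $\lambda_1,\lambda_2$ and $\lambda_1+\lambda_2$, where $\lambda_1,\lambda_2$ are those on $V$. Exactly one of the three is negative and none is zero, which forces $\lambda_1+\lambda_2>0$. Thus $TM/\EE$ is uniformly expanded over $\Lambda$, and so $E^s\subset V$. The splitting $V=(V\cap E^u)\oplus E^s$ proves the claim.

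Let $v$ be a continuous section over $\Lambda$ in the open arc running upwards from $\EE_-$ to $\EE_+$, and extend it to a neighbourhood. It satisfies the hypothesis of Lemma~\ref{l:winding} for large $T$. The winding number of a closed chain with respect to $\LL$ is the sum of its winding number with respect to $v$, which is non-negative, and the degree of the map $v$ to $\R/\Z$ along the projected loop. By shadowing, this loop is homotopic near $\Lambda$ to a closed orbit in $\Lambda$. Along that orbit the degree of $v$ is the integer $k$ with $G(e)=e+k$, where $e$ is a lift of $\EE_+$. If $k\leq-1$, then $G(\theta)<\theta$ for all $\theta$. This is excluded, so $k\geq0$.
\end{proof}

\subsection{Bi-Engel structures on products}

The proof of Theorem~\ref{t:products} glues together pieces of the projectivised normal bundles of four projectively Anosov flows. We begin with two lemmas on cone fields. Like the results of Section~\ref{s:dynamics}, they hold for any linear lift of a non-singular flow to an oriented rank two bundle $V$.

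\begin{lemma}\label{l:trap}
Let $A$ be a compact submanifold of codimension zero such that $W$ points inwards along $\partial A$. Let $\ell\subset V|_A$ be a smooth line field invariant under the forward flow. Suppose that, for every ergodic measure on $A$, the Lyapunov exponent of $\ell$ is smaller than that of $V/\ell$. Then there are cone fields over $A$ which avoid $\ell$ and contain the complement of an arbitrarily small neighbourhood of $\ell$.
\end{lemma}

\begin{proof}
A metric on $V$ gives an affine coordinate $\sigma$ on the fibres of $P\setminus\ell$. In this coordinate the flow is $\dot\sigma=\kappa\sigma+c$ for smooth functions $\kappa$ and $c$ on $A$. By assumption $\kappa$ has negative integral for every invariant probability measure. Hence $\bar\kappa=\frac1T\int_0^T\kappa\circ\varphi_t\,dt$ is negative on $A$ for large $T$. We have $\bar\kappa=\kappa+Wh$ with $h=\frac1T\int_0^T(T-t)\,\kappa\circ\varphi_t\,dt$. Replacing $\sigma$ by $e^h\sigma$ replaces $\kappa$ by $\bar\kappa$. Then $\{|\sigma|\leq R\}$ is a cone field for all large $R$.
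\end{proof}

Suppose instead that $W$ points outwards and that $\ell$ has the larger exponent. Reversing time and passing to complementary arcs, we then obtain cone fields contained in arbitrarily small neighbourhoods of $\ell$.

\begin{lemma}\label{l:glue}
Let cone fields be given on the two sides of a closed hypersurface $\Sigma$ transverse to $W$. Suppose that along $\Sigma$ the incoming cones lie in the interior of the outgoing ones. Then the two can be modified near $\Sigma$ to form a single cone field.
\end{lemma}

\begin{proof}
Extend both cone fields to a thin collar $\Sigma\times[-\eta,\eta]$, and trivialise $P$ along the flow lines in the collar. The incoming sections $u_\pm$ and the outgoing sections $u'_\pm$ have lifts satisfying $u'_+<u_+<u_-<u'_-<u'_++1$. The speed condition says that $u_+$ and $u_+'$ have negative $t$-derivative, and that $u_-$ and $u_-'$ have positive $t$-derivative. For a step function $\beta(t)$ with $\beta'\geq0$, the $t$-derivative of $(1-\beta)u_\pm+\beta u'_\pm$ has the same sign. These two sections remain distinct.
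\end{proof}

Now let $N$ be a closed oriented three-manifold. A bi-contact structure on $N$ is a transverse pair of contact structures $\xi_\pm$ inducing opposite orientations. If $X$ spans $\xi_+\cap\xi_-$, then this pair is a cone field for the flow of $X$ on $TN/\R X$. We denote the resulting splitting by $E_+\oplus E_-$, and the Lyapunov exponents of an ergodic measure on $E_+$ and $E_-$ by $a>b$. We use two results.
\begin{itemize}
\item Every closed oriented three-manifold has a bi-contact structure with coorientable $\xi_\pm$ \cite[Corollary~1.3]{ADN}.
\item Every $C^1$ vector field on a closed three-manifold can be $C^1$-approximated by one which satisfies Axiom~A and the no-cycle condition, or has a homoclinic tangency, or has a singular cycle. This is due to A.~Arroyo and F.~Rodriguez Hertz~\cite[Theorem~A]{ARH}.
\end{itemize}

\begin{lemma}\label{l:bunching}
There is a coorientable bi-contact structure on $N$ such that every ergodic measure of $X$ satisfies
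\begin{equation}\label{e:bunching}
b<2a\qquad\text{and}\qquad 2b<a .
\end{equation}
\end{lemma}

\begin{proof}
Start with any coorientable bi-contact structure. Having a cone field is a $C^1$-open condition on $X$. It excludes homoclinic tangencies, because stable and unstable manifolds of saddles are tangent to $E_-$ and $E_+$ respectively. There are no singular cycles, because $X$ has no zeros. So we may assume that $X$ satisfies Axiom~A and the no-cycle condition. This is an open condition too, so we may take $X$ smooth.

An ergodic measure now either has $b<0<a$, and satisfies~\eqref{e:bunching}, or lies on one of finitely many attracting or repelling closed orbits. The line fields $E_\pm$ are orientable. So, after another $C^1$-small perturbation, each of these orbits has a neighbourhood $A=S^1\times\{x^2+z^2\leq r^2\}$ on which
$$
X=\partial_t+ax\,\partial_x+bz\,\partial_z ,
$$
where $t$ is a coordinate on the circle. We choose these neighbourhoods disjoint.

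Consider an attracting orbit, so that $b<a<0$. The inequality $2b<a$ holds. Replace $X$ by $X'=X-K\chi z\,\partial_z$, where $K>0$, and $\chi\geq0$ is supported in the interior of $A$ and equals $1$ near the core. All orbits of $X'$ in $A$ still converge to the core. Its exponents are now $a$ and $b-K$, and satisfy~\eqref{e:bunching} for large $K$. The other ergodic measures are unchanged.

It remains to find a cone field for $X'$. The line field $\ell$ spanned by $\partial_z$ is invariant on $A$ under both flows. For $X$ it equals $E_-$, since every line other than $E_-$ converges to $E_+$ under the flow, whereas $\ell$ does not. So the old cones avoid $\ell$ along $\partial A$. Lemma~\ref{l:trap} gives a cone field for $X'$ over $A$ which contains them in its interior along $\partial A$. Lemma~\ref{l:glue} joins it to the old cone field outside $A$. The new contact structures are coorientable, since every loop can be moved off $A$. Repelling orbits are treated by reversing time.
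\end{proof}

Condition~\eqref{e:bunching} is $C^1$-open in $X$. Indeed, $a$ and $b$ are integrals of continuous functions which depend continuously on $X$, and limits of invariant measures are invariant.

For a bi-contact structure, let $P_X=\mathbb{P}(TN/\R X)$ be the manifold of tangent planes of $N$ which contain $X$. It carries a tautological hyperplane field $\EE$, whose value at a plane is the preimage of that plane under the projection to $N$. Over a flow box of $X$, this is the pullback of the contact structure on $\mathbb{P}(T\R^2)$. So $\EE$ is an even contact structure, and $\WW$ is spanned by the lift $W$ of $X$ generating the projectivised flow. The tangent lines to the fibres define an invariant line field $\ell\subset\EE/\WW$.

The sections $\xi_\pm$ are transverse to $W$, and cut $P_X$ into two copies of $N\times[0,1]$. One is the union $A_X$ of the cones, which the flow enters. The other, $R_X$, is the closure of its complement, which the flow leaves. These are the thickenings by interpolation of contact forms which Mitsumatsu~\cite{M1} used to construct symplectic manifolds from Anosov flows; see also~\cite{Ho}. We need three of their properties.
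\begin{itemize}
\item[(a)] Identify a boundary component $\xi_\pm$ with $N$ by projection. Then $\EE$ induces on it the contact structure $\xi_\pm$, and the isomorphism $\EE/\WW\cong\xi_\pm$ takes $\ell$ to $\R X$. The last statement holds because the lift of $X$ tangent to the section differs from $W$ by a non-zero vertical vector.
\item[(b)] Every ergodic measure on $A_X$ lies on the graph of $E_+$. There $\ell\cong\operatorname{Hom}(E_+,E_-)$ has exponent $b-a$, and $(\EE/\WW)/\ell\cong E_+$ has exponent $a$.
\item[(c)] Every ergodic measure on $R_X$ lies on the graph of $E_-$. There the corresponding exponents are $a-b$ and $b$.
\end{itemize}
Thus~\eqref{e:bunching} says exactly that Lemma~\ref{l:trap} applies to $A_X$, and that its time-reversed form applies to $R_X$.

\begin{proof}[Proof of Theorem~\ref{t:products}]
Take $\xi_\pm=\ker\alpha_\pm$ as in Lemma~\ref{l:bunching}. Choose the sign of $\alpha_-$ so that $A_X$ consists of the kernels of the convex combinations of $\alpha_+$ and $\alpha_-$. Let $\vartheta$ be a one-form with $\vartheta(X)=1$, and let $(X,Y_+,Y_-)$ be the frame dual to $(\vartheta,\alpha_+,\alpha_-)$. For small $\tau>0$ and $i,j\in\{0,1\}$ put
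$$
\alpha_\pm^i=\alpha_\pm+i\tau\vartheta,\qquad X_{ij}=X-i\tau Y_+-j\tau Y_- .
$$
The kernels of $\alpha_+^i$ and $\alpha_-^j$ form a bi-contact structure with intersection $\R X_{ij}$, and $X_{ij}$ satisfies~\eqref{e:bunching}. At every point, the four vector fields $X_{ij}$ span four different lines.

Write $A_{ij}$ and $R_{ij}$ for the pieces associated with $X_{ij}$. Four of them interpolate between contact forms as follows:
$$
\alpha_-^0\ \overset{A_{00}}{\longleftrightarrow}\ \alpha_+^0\ \overset{R_{01}}{\longleftrightarrow}\ -\alpha_-^1\ \overset{A_{11}}{\longleftrightarrow}\ -\alpha_+^1\ \overset{R_{10}}{\longleftrightarrow}\ \alpha_-^0 .
$$
Glue them cyclically by the identity of $N$, using collars defined by the flows. The resulting manifold is diffeomorphic to $N\times S^1$. In each collar, $\EE$ is the pullback of the contact structure on the boundary. By (a), these contact structures match, so we obtain a smooth even contact structure $\EE$. It is coorientable because the displayed cycle of forms closes up. Hence $\EE$ and $\EE/\WW$ are orientable.

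At each of the four gluing hypersurfaces the flow passes from a piece $R$ to a piece $A$. By (a), the line fields $\ell$ of the two pieces are distinct at every point of the hypersurface. By (c), the piece $R$ has cone fields in arbitrarily small neighbourhoods of its line field $\ell$. By (b), the piece $A$ has cone fields containing the complement of an arbitrarily small neighbourhood of its own $\ell$. So we can choose the incoming cones inside the outgoing ones at all four hypersurfaces. Lemma~\ref{l:glue} gives a cone field over $N\times S^1$, which is a bi-Engel structure.
\end{proof}

The perturbation by $\tau$ is needed in this construction. Omitting it shows that the conditions in Corollary~\ref{c:homotopic} are strictly weaker than weak hyperbolicity over $M$.

\begin{example}
For $\tau=0$ we obtain a double cover of $P_X$, and $\ell$ is a global invariant line field. The set $\RR$ lies in the union of the maximal invariant sets of the four pieces. By Lemmas~\ref{l:trap} and~\ref{l:cones}, $\WW$ is weakly hyperbolic over this union, with $\ell=\EE_-$ in the pieces $A$ and $\ell=\EE_+$ in the pieces $R$. So $\EE_+$ is homotopic to $\ell$ there, and extends to the whole manifold. By Corollary~\ref{c:homotopic}, $\EE$ is induced by two homotopic Engel structures with opposite orientations.

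However, $\EE$ is not induced by any bi-Engel structure. Suppose $\WW$ were weakly hyperbolic everywhere, and consider an orbit passing from $R$ to $A$. Its behaviour as $t\to\infty$ would force $\ell=\EE_-$ along it, and its behaviour as $t\to-\infty$ would force $\ell=\EE_+$.
\end{example}

\subsection{Uniform hyperbolicity and rigidity}

In the examples of~\cite{KV} the holonomy uniformly expands $\EE_+$ and uniformly contracts $\EE_-$. This is not a general property of bi-Engel structures. If $N$ has no Anosov flow, for example if $N=S^3$, then the flow in Lemma~\ref{l:bunching} has an attracting or a repelling closed orbit. By (b) and (c), the characteristic foliation on $N\times S^1$ then has a closed leaf along which both exponents on $\EE/\WW$ have the same sign. So weak hyperbolicity cannot be replaced by uniform hyperbolicity in Theorem~\ref{t:pairs}, even when $\Sigma$ is empty.

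Kotschick and Vogel deduced from the work of R.~Bryant and L.~Hsu~\cite{BH} that, for a member of a bi-Engel structure, every path tangent to $\WW$ is rigid. They suggested that this might point to a notion of tightness. By Theorem~\ref{t:products}, Engel structures with this rigidity property exist on all products $N\times S^1$ with $N$ closed and orientable. Whether the property restricts the topology of a closed parallelisable four-manifold in any way is left open.

\end{document}
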